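\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\hv}{\hat{\mathbf v}}
\newcommand{\mo}{\mathbf p}
\newcommand{\Reg}{\mathcal R_{\hv}}
\newcommand{\Err}{\mathcal E_v}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\parskip 4pt

\title{Optimal High-Velocity Estimates and the Aharonov-Bohm Ansatz for Electrons that Hit the Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ballesteros and Weder [Commun. Math. Phys. {\bf 303} (2011) 175-211] proved that the Aharonov-Bohm Ansatz approximates the solution to the Schr\"odinger equation outside a magnet, uniformly in time, with an error $C_\delta/v^{1-\delta}$, where $v$ is the velocity. They assumed that the incoming wave packet misses the magnet. We obtain the optimal error, and we remove this assumption. Under their hypotheses the error is $C/v$. Without electric potential it is $C/v^s$ for packets with $s$ derivatives, for every $s$. For bounded electric potentials the same bounds hold for packets that undergo finitely many transversal reflections, if the Dirac factor is taken along the broken trajectories and multiplies the evolution without flux. For every smooth magnet and almost every direction of incidence we prove the Ansatz, uniformly in time, for all square integrable packets. An example shows that the exceptional directions cannot be omitted. For the ring magnet of Tonomura et al. no direction is exceptional, and for smooth packets that arrive along the axis and cover the ring the optimal error is of order $v^{-1/4}$.
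\end{abstract}

\section{Introduction}

An electron that moves outside an impenetrable magnet feels no Lorentz force if the field is confined to the magnet. Aharonov and Bohm \cite{ab} predicted that its wave function nevertheless depends on the enclosed flux. Their argument splits the wave into parts that stay in simply connected regions, and multiplies each part, computed without flux, by the phase factor of a change of gauge. The resulting Ansatz explains the fringes that Tonomura et al. \cite{to} observed with toroidal magnets. Since the splitting can only be approximate, one has to ask how large the error is, and for which wave packets it is small.

Ballesteros and Weder studied these questions in three papers. In \cite{bw} they found the high-velocity limit of the scattering operator outside a union of handlebodies, with error $C/v$. In \cite{bw2} they gave explicit bounds, uniform in time, for gaussian packets that pass through the hole of the experimental magnet. The main result of \cite{bw3}, Theorem 4.14, concerns general magnets and packets $\varphi\in\mathcal H_2(\R^3)$ supported in a compact subset of the union of the lines of the given direction that miss the magnet. It bounds the error by $C_\delta v^{\delta-1}\|\varphi\|_{\mathcal H_2}$, uniformly in time, for each $\delta\in(0,1)$. For the electric Aharonov-Bohm effect, with packets inside a tube, Weder \cite{w2} later obtained the bound $C/v$. All these estimates are useful only for packets that essentially avoid the magnet. In the experiments, however, the packet was much larger than the magnet and covered it completely (see Section 1.1 of \cite{bw2}).

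Reflected waves were considered by Eskin \cite{es}. He constructed particular solutions, concentrated near broken rays during a short time, whose probability density detects the fluxes. His results do not concern arbitrary incoming states or estimates for all times.

In this paper we determine the optimal error and we treat packets that hit the magnet. We first show that the theorem of \cite{bw3} holds with $\delta=0$, for an arbitrary compact magnet, and with a constant that stays bounded when the packet approaches the shadow. We then allow finitely many transversal reflections. For packets with $s$ derivatives the error is the sum of a term of order $v^{-s}$ and a term of order $v^{-1}$ that is proportional to the electric potential. Both orders are optimal, and we compute the coefficient of $v^{-1}$. Thus, in the pure Aharonov-Bohm effect the error for smooth packets along these trajectories decays faster than any power of $v$.

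Finally we drop every condition on the packet. For a smooth magnet, almost every direction and every $\varphi\in L^2(\R^3)$, the solution is asymptotic, uniformly in time, to the solution without flux in which each point of the packet carries the circulation of the magnetic potential along its own billiard trajectory. In particular, the scattering operators satisfy
$$
\lim_{v\to\infty}\big\|S(A,V)\,e^{im\bv\cdot x}\varphi-S(0,0)\,e^{im\bv\cdot x}e^{iF}\varphi\big\|=0,
$$
where $F$ is the circulation along the whole trajectory. No convexity or non-trapping condition is imposed. Two natural strengthenings of the uniform statement are false: it does not hold for every direction, and its error is not $O(1/v)$ for all smooth packets unless $e^{iF}=1$. For the experimental ring and axial incidence the exact order is $v^{-1/4}$. We assume throughout that the magnetic field vanishes outside the magnet, and for reflected packets we take the electric potential bounded.

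The comparison with the classical translation, and the estimate of the free evolution in the classically forbidden region, come from the method of Enss and Weder \cite{ew,w1}. For the reflections we use gaussian beams, whose construction is due to Ralston \cite{ra}, among others. Superpositions of reflected beams were studied in \cite{baa}, and the semiclassical scattering matrix of a potential was described through gaussian states in \cite{in}. Lemma \ref{l-eg} is an elementary relative of the Egorov theorem for billiards \cite{zz}. We include proofs of the versions that we need.

Section 2 contains the setting, and in Section 3 we construct approximate solutions for all times. The main results, Theorems \ref{t-direct}, \ref{t-reg}, \ref{t-all}, \ref{t-opt} and \ref{t-ring}, are in Section 4. The Appendix is devoted to the classical trajectories.

We end with the notation. The norm of $L^2(\R^3)$ is $\|\cdot\|$, and functions defined outside the magnet are extended by zero. The norm of the Sobolev space $\mathcal H_s(\R^3)$ is $\|\cdot\|_s$, and $\mathcal H_{s,0}(O)$ is the closure of $C_0^\infty(O)$. We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$, $\chi_O$ for a characteristic function, and $\mo:=-i\nabla$. The velocity is $\bv=v\hv$, with $|\hv|=1$ fixed and $v\geq1$. Constants never depend on $v$ or on time, and remainders in identities between functions are measured in $L^2$. We fix $\theta\in C_0^\infty(B_1)$ with $0\le\theta\le1$ and $\theta=1$ on $B_{1/2}$.

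\section{Preliminary Results}

\subsection{The Magnet and the Potentials}

The magnet is a compact set $K\subset B_R$, and $\Lambda:=\R^3\setminus K$. A point of $\partial K$ is {\it smooth} if near it $K=\{\beta\le0\}$, with $\beta\in C^\infty$ and $\nabla\beta\ne0$. The magnet is smooth if all the points of $\partial K$ are smooth.

The magnetic potential $A\in C^1(\Lambda;\R^3)$ is bounded, satisfies $\operatorname{curl}A=0$, and vanishes outside $B_R$. This is the gauge used in \cite{bw3}; see Remark 4.11 there. The electric potential $V$ is real and, for some $\alpha>1$,
\begin{equation}\label{V1}
\|V\|_{L^2(B_1(x))}\le C(1+|x|)^{-\alpha},\qquad x\in\R^3 .
\end{equation}
The potentials of \cite{bw3} satisfy (\ref{V1}), as one sees by applying their condition (2.4) to the translates of a bump function. Sobolev's inequality on unit balls gives
\begin{equation}\label{sob}
\|V\chi_{\{|x|\ge r\}}f\|\le C(1+r)^{-\alpha}\|f\|_2,\qquad r\geq0 .
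\end{equation}
Except in Lemmata \ref{l-glue} and \ref{l-direct} and in Theorem \ref{t-direct} we assume the stronger condition
\begin{equation}\label{V2}
[V]:=\sup_x\,(1+|x|)^\alpha|V(x)|<\infty .
\end{equation}

\subsection{The Hamiltonian and the Wave and Scattering Operators}

Let $H_0:=\mo^2/2m$ in $L^2(\R^3)$. Let $H=H(A,V)$ be the operator in $L^2(\Lambda)$ associated with the form of $(\mo-A)^2/2m+V$ on $\mathcal H_{1,0}(\Lambda)$. The wave operators
$$
W_\pm(A,V):=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}\chi_\Lambda e^{-itH_0}
$$
exist, are isometric, and satisfy $e^{-itH}W_\pm=W_\pm e^{-itH_0}$. This follows by Cook's method, as in \cite{bw}, and the shape of $K$ plays no role in it. The scattering operator is $S(A,V):=W_+^*W_-$.

We measure time by the distance $z:=vt$, and we put
$$
h:=\frac1{mv},\qquad U(z):=e^{-i\frac zvH_0}=e^{izh\Delta/2},\qquad P:=i\partial_z+\frac h2\Delta,\qquad \varphi_\bv:=e^{i\hv\cdot x/h}\varphi .
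$$
The exact solution with incoming state $\varphi_\bv$ is
$$
T^{A,V}(z)\varphi:=e^{-i\frac zvH(A,V)}\,W_-(A,V)\,\varphi_\bv .
$$
Each $T^{A,V}(z)$ is an isometry. By Fourier transform,
\begin{equation}\label{gal}
U(z)\varphi_\bv=e^{i(\hv\cdot x-z/2)/h}\big(e^{izh\Delta/2}\varphi\big)(x-z\hv),\qquad
\|(e^{izh\Delta/2}-1)\varphi\|\le\frac{h|z|}2\|\Delta\varphi\| .
\end{equation}
Since $S(A,V)\varphi_\bv$ is the weak limit of $U(-z)T^{A,V}(z)\varphi$ as $z\to\infty$, for $\varphi,\phi\in L^2(\R^3)$ we have
\begin{equation}\label{scat}
\|S(A,V)\varphi_\bv-S(0,0)\phi_\bv\|\le\limsup_{z\to\infty}\|T^{A,V}(z)\varphi-T^{0,0}(z)\phi\| .
\end{equation}

\subsection{The Classical Trajectories}

For $q\in\R^3$ and $\xi\ne0$ let $x(z;q,\xi)$ be the trajectory that equals $q+z\xi$ for large negative $z$ and is reflected specularly at $K$. We call it {\it regular} if it meets $K$ at only finitely many times $z_1<\dots<z_n$, $n\ge0$, each time transversally and at a smooth point. By the implicit function theorem the regular $(q,\xi)$ form an open set. On it $n$ is locally constant, and the times, points and velocities of reflection are smooth.

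Let $\Reg$ be the set of $q$ such that $(q,\hv)$ is regular. It is an open union of lines parallel to $\hv$. Its part with $n=0$ is
$$
\Lambda_{\hv}:=\{q:\ q+\tau\hv\in\Lambda\ \text{for all }\tau\in\R\},
$$
the set considered in \cite{bw3}. Whenever the trajectory is defined up to the time $z$ we set
$$
X_z(q):=x(z;q,\hv),\qquad \Theta_z(q):=\int_{-\infty}^zA(X_\tau(q))\cdot\partial_\tau X_\tau(q)\,d\tau .
$$
On $\Reg$ we define $F:=\lim_{z\to\infty}\Theta_z$. Note that $\Theta_z(q+\hv)=\Theta_{z+1}(q)$. Every line in $\Lambda_{\hv}$ has a convex neighborhood in $\Lambda$, so that $\nabla\Theta_0=A$ on $\Lambda_{\hv}$.

\section{Uniform Estimates}

\subsection{From the Interaction Region to All Times}

Fix $Z\ge2R$, an integer $N\ge2$, and unit vectors $\omega_-:=\hv$ and $\omega_+$. Put $g_\pm:=\theta(8(h\mo-\omega_\pm))$. For $f$ supported in $B_{Z/8}(\pm Z\omega_\pm)$ and $\pm z\ge Z$ define
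$$
E_\pm(z)f:=\theta\Big(\frac{2(x-z\omega_\pm)}{|z|}\Big)\,U(z\mp Z)\,g_\pm f .
$$
This function is supported in the half-space $\pm x\cdot\omega_\pm>|z|/2\ge R$.

\begin{lemma}\label{l-free}
For such $f$ and $z$,
$$
\|E_\pm(z)f-U(z\mp Z)g_\pm f\|+\|PE_\pm(z)f\|\le Ch^N|z|^{-2}\|f\| .
$$
\end{lemma}

\begin{proof}
Write $\omega=\omega_\pm$ and $\tau=z\mp Z$. The kernel of $U(\tau)g_\pm$ is
$$
(2\pi h)^{-3}\int e^{i((x-y)\cdot\xi-\tau|\xi|^2/2)/h}\,\theta(8(\xi-\omega))\,d\xi .
$$
For $y\in\supp f$ and $\xi$ in the support of the integrand, $|y+\tau\xi-z\omega|\le Z/8+|\tau|/8=|z|/8$. Suppose that $|x-z\omega|\ge|z|/4$. Then the $\xi$-gradient of the phase has modulus at least $|x-z\omega|/2$, and its Hessian has norm at most $4|x-z\omega|$. After $k$ integrations by parts, the kernel and its $x$-gradient are $O(h^{k-4}|x-z\omega|^{-k})$. Both functions in the statement involve only such $x$, because elsewhere the cutoff equals one. It suffices to take $k$ large.
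\end{proof}

\begin{definition}
A {\it trial function} is a function $w\in C^\infty([-Z,Z]\times\Lambda)$, with bounded support and bounded derivatives, that tends to zero at $\partial K$ and satisfies $\supp w(\pm Z)\subset B_{Z/8}(\pm Z\omega_\pm)$. Its {\it defect} with respect to $f\in L^2(\R^3)$ is
$$
d(w,f):=\|w(-Z)-U(-Z)f\|+\int_{-Z}^Z\|Pw\|\,dz+\sum_\pm\Big(\|(1-g_\pm)w(\pm Z)\|+h^N\|w(\pm Z)\|\Big),
$$
where $Pw$ is computed in $\Lambda$. A {\it phase} for $w$ is a real $C^1$ function $\lambda(z,x)$, defined near $\supp w$ in $[-Z,Z]\times\Lambda$, such that $\partial_z\lambda=0$, $\nabla\lambda=A$, $\lambda(-Z,\cdot)=0$, and $\lambda(Z,\cdot)$ is a constant $\Phi$.
\end{definition}

We extend $\lambda$ by $0$ for $z<-Z$ and by $\Phi$ for $z>Z$, and we define
\begin{equation}\label{u}
u^0(z):=\begin{cases}w(z),&|z|\le Z,\\ E_\pm(z)w(\pm Z),&\pm z>Z,\end{cases}\qquad\quad u:=e^{i\lambda}u^0 .
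\end{equation}
Observe that neither $u^0$ nor the defect depends on $A$ or $V$. Under (\ref{V2}),
\begin{equation}\label{Vu}
\|Vu(z)\|\le C[V](1+|z|)^{-\alpha}\|u(z)\| .
\end{equation}

\begin{lemma}\label{l-glue}
Assume (\ref{V1}). For all $\varphi\in L^2(\R^3)$ and $z\in\R$,
\begin{equation}\label{glue}
\Big\|T^{A,V}(z)\varphi-u(z)+\frac iv\int_{-\infty}^ze^{-i\frac{z-\tau}vH}Vu(\tau)\,d\tau\Big\|\le C\,d(w,\varphi_\bv),
\end{equation}
where $C$ depends only on $Z$, $N$, $R$ and $m$.
\end{lemma}

\begin{proof}
We have $u(z)\in\mathcal H_{1,0}(\Lambda)$ and $(\mo-A)^2u=e^{i\lambda}\mo^2u^0$. Hence $u(z)\in D(H)$ and, for $z\ne\pm Z$,
$$
\frac d{dz}\,e^{i\frac zvH}u(z)=e^{i\frac zvH}\Big(\frac ivVu-ie^{i\lambda}Pu^0\Big).
$$
The function $\|Vu(z)\|$ is integrable by (\ref{sob}). By Lemma \ref{l-free}, the integral $\int_\R\|Pu^0\|\,dz$ and the jumps of $u$ at $\pm Z$ are bounded by $Cd(w,\varphi_\bv)$. By the same lemma, $e^{izH/v}u(z)\to W_-f'$ as $z\to-\infty$, where $f':=U(Z)g_-w(-Z)$. Moreover $\|f'-\varphi_\bv\|\le d(w,\varphi_\bv)$. Integration from $-\infty$ to $z$ gives (\ref{glue}).
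\end{proof}

\subsection{Straight Trajectories}

A {\it channel} is an open set $G\subset\Lambda_{\hv}$, made of lines parallel to $\hv$, on which $F$ has a constant value $F_G$. The sets into which $\Lambda_{\hv}$ is divided in \cite{bw3}, according to the holes that the lines cross, are channels. Let
\begin{equation}\label{flat}
w_\varphi(z,x):=e^{i(\hv\cdot x-z/2)/h}\,\varphi(x-z\hv).
\end{equation}

\begin{lemma}\label{l-direct}
Assume (\ref{V1}). Let $\rho>0$, $Z=8(\rho+2R)$ and $\omega_+=\hv$. For every channel $G$ and every $\varphi\in C_0^\infty(G\cap B_\rho)$, $w_\varphi$ is a trial function with phase $\Theta_0$, and
$$
d(w_\varphi,\varphi_\bv)\le Ch\|\varphi\|_2,\qquad\int_\R\|Vu(z)\|\,dz\le C\|\varphi\|_2 ,
$$
with $C$ independent of $K$, $G$ and $A$.
\end{lemma}

\begin{proof}
The support of $w_\varphi(z)$ lies in $G\cap B_\rho(z\hv)$. There $\Theta_0=0$ if $z=-Z$, and $\Theta_0=F_G$ if $z=Z$. We have $Pw_\varphi=\frac h2w_{\Delta\varphi}$. Also $\|(1-g_\pm)w_\varphi(\pm Z)\|\le Ch^2\|\varphi\|_2$, because $1-g_\pm$ vanishes for $|h\mo-\hv|\le1/16$. Together with (\ref{gal}) this bounds the defect.

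For $|z|\le Z$, (\ref{sob}) gives $\|Vu(z)\|\le C\|\varphi\|_2$. For $|z|>Z$ we have $|u(z)|\le\chi_{\{|x|\ge|z|/2\}}|\varphi_z|$, where $\varphi_z$ is obtained from $\varphi$ by a Fourier multiplier of modulus at most one. Then (\ref{sob}) gives $\|Vu(z)\|\le C|z|^{-\alpha}\|\varphi\|_2$.
\end{proof}

\subsection{Broken Trajectories}

For $a=\sum_{k\ge0}h^ka_k$, the equation $P(ae^{i\sigma/h})=0$ holds formally if
\begin{equation}\label{eik}
\partial_z\sigma+\tfrac12(\nabla\sigma)^2=0,\qquad
\partial_za_k+\nabla\sigma\cdot\nabla a_k+\tfrac12(\Delta\sigma)a_k=\tfrac i2\Delta a_{k-1},\qquad a_{-1}:=0 .
\end{equation}
Let $\ell(z)$, $z\in\R$, be a uniform motion with velocity $\eta$, and put $y:=x-\ell(z)$. A {\it formal beam} along $\ell$ is a solution of (\ref{eik}) in formal power series in $y$, with coefficients smooth in $z$, such that
$$
\sigma=c+\eta\cdot x-\tfrac12z|\eta|^2+\tfrac12\,y\cdot Q(z)y+O(|y|^3),\qquad c\in\R,\quad\im Q(z)>0 .
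$$
Data of this form at one time $z_*$ determine a unique formal beam. Indeed, in the variables $(z,y)$ the quadratic part of the first equation is $Q'+Q^2=0$. Hence $Q(z)^{-1}=Q(z_*)^{-1}+z-z_*$, whose imaginary part is constant and negative definite. The higher homogeneous parts of $\sigma$, and those of $a_0,a_1,\dots$, are then found successively from linear ordinary differential equations.

\begin{lemma}\label{l-refl}
Let $(\sigma^-,a_k^-)$ be a formal beam along a line that meets $\partial K$ transversally, at the time $z_*$, at a smooth point $b$. There is a formal beam $(\sigma^+,a_k^+)$ along the reflected line such that the restrictions of $\sigma^+-\sigma^-$ and $a_k^++a_k^-$ to $\Sigma:=\R\times\partial K$ vanish to infinite order at $(z_*,b)$. Its coefficients depend smoothly on the data.
\end{lemma}

\begin{proof}
Let $\eta^\pm$ be the two velocities, and let $\nu$ be the signed distance to $\partial K$. The first equation in (\ref{eik}) reads $(\partial_\nu\sigma)^2=-2\partial_z\sigma-(\nabla_{\rm tan}\sigma)^2$. For $\sigma=\sigma^-$ the right-hand side is positive at $(z_*,b)$, by transversality. Choose the square root that equals $-\partial_\nu\sigma^-$ at that point. The resulting equation, with $\sigma^+=\sigma^-$ on $\Sigma$, determines recursively a Taylor series $\sigma^+$ at $(z_*,b)$. Its value there is real and its spatial gradient is $\eta^+$. Since $\partial_\nu\sigma^+\ne0$, the other equations, with $a_k^+=-a_k^-$ on $\Sigma$, determine the Taylor series of the $a_k^+$.

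Let $I^\pm$ be the Hessian of $\im\sigma^\pm$ in $(z,x)$ at $(z_*,b)$. Differentiating the first equation in (\ref{eik}) we get $I^\pm(1,\eta^\pm)=0$. The first derivatives of $\im\sigma^\pm$ vanish at the point, so the forms $I^+$ and $I^-$ agree on the tangent space of $\Sigma$. This space, and also the space $\{z=0\}$, are complements of both null vectors $(1,\eta^\pm)$. As $I^-$ is positive definite on $\{z=0\}$, it is so on the tangent space of $\Sigma$. Therefore $I^+$ is positive definite on that space, and hence on $\{z=0\}$.

The restrictions of our series to $z=z_*$ are thus admissible data for a formal beam along the reflected line. By uniqueness for the formal Cauchy problem in $z$, this beam has the Taylor series that we have constructed.
\end{proof}

Now fix $q_0\in\Reg$, write $x_0(z):=X_z(q_0)$, and let $\omega_+$ be its final velocity. We make three choices.
\begin{enumerate}
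\item We take any $Z\ge2R$ so large that the reflections occur in $(-Z,Z)$ and $|x_0(\pm Z)\mp Z\omega_\pm|\le Z/16$.
\item We take any $r\in(0,Z/32)$ so small that $B_{r'}(x_0(z))\cap\Lambda$ is star-shaped for $r'\le2r$ and $|z|\le Z$. This is possible because small balls centered on the trajectory meet $\partial K$ only where it is a graph with small slope.
\item We take $\varepsilon>0$ so small that on $\mathcal N:=\{|q-q_0|\le2\varepsilon,\ |\xi-\hv|\le2\varepsilon\}$ the following holds. The trajectories are regular, with their reflections in $(-Z,Z)$. They satisfy $|x(z;q,\xi)-x_0(z)|\le r/2$ for $|z|\le Z$. Their initial and final velocities are within $1/32$ of $\omega_-$ and $\omega_+$. We put $D:=B_\varepsilon(q_0)$.
\end{enumerate}
For $|z|\le Z$ let $\lambda(z,\cdot)$ be the primitive of $A$ in $B_{2r}(x_0(z))\cap\Lambda$ with the value $\Theta_z(q_0)$ at $x_0(z)$. As $A$ is bounded, it extends continuously to $\partial K$. The primitives for nearby values of $z$ agree on $B_{3r/2}(x_0(z))\cap\Lambda$. So $\lambda$ is a phase, with $\Phi=F(q_0)$, for every trial function such that $\supp w(z)\subset B_r(x_0(z))$. Moreover,
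\begin{equation}\label{lam}
\lambda(z,X_z(q))=\Theta_z(q),\qquad q\in D,\ z\in\R .
\end{equation}
Indeed, on $[-Z,Z]$ both sides have the same derivative and vanish at $-Z$, and for $|z|\ge Z$ the trajectories are outside $B_R$. In particular, $F$ is locally constant on $\Reg$.

Let $\gamma_{q,\xi}(x):=(\pi h)^{-3/4}e^{i\xi\cdot(x-q)/h-|x-q|^2/2h}$.

\begin{lemma}\label{l-beam}
There are trial functions $w_{q,\xi}$, depending smoothly on $(q,\xi)\in\mathcal N$, such that $\supp w_{q,\xi}(z)\subset B_r(x_0(z))$ and $d(w_{q,\xi},\gamma_{q,\xi})\le Ch^N$, uniformly on $\mathcal N$.
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_n$ be the uniform motions that make up the trajectory, and let $b_j:=\ell_j(z_j)$. Along $\ell_0$ take the formal beam with data $\sigma=\xi\cdot(x-q)+\frac i2|x-q|^2$, $a=1$, at $z=0$. It has a quadratic phase and an amplitude independent of $x$, and multiplied by $(\pi h)^{-3/4}$ it is exactly $U(z)\gamma_{q,\xi}$. Lemma \ref{l-refl} gives formal beams along $\ell_1,\dots,\ell_n$. Fix a large integer $L$, discard the terms of degree greater than $L$ in $y=x-\ell_j(z)$, and put
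$$
w_j:=(\pi h)^{-3/4}\,\theta(y/\delta)\sum_{k\le L}h^ka_{j,k}\,e^{i\sigma_j/h}.
$$
For small $\delta$ we have $\im\sigma_j\ge c|y|^2$ if $|y|\le\delta$ and $|z|\le Z$. The truncated functions satisfy the first equation in (\ref{eik}) up to $O(|y|^{L+1})$, and the others up to $O(|y|^{L-1})$. Since $|y|^le^{-c|y|^2/h}\le Ch^{l/2}$, it follows that $\|Pw_j\|\le Ch^{L/2-2}$.

Let $\kappa_j(z)$ be a smooth cutoff that equals one on $[z_j-\delta_1,z_{j+1}+\delta_1]$ and vanishes outside $[z_j-2\delta_1,z_{j+1}+2\delta_1]$, where $z_0:=-\infty$ and $z_{n+1}:=\infty$. Set $w':=\sum_j\kappa_jw_j$. For small $\delta_1$, transversality implies that $\ell_j(z)$ is in the interior of $K$ when $z\in\supp\kappa_j\setminus[z_j,z_{j+1}]$. Choose $\delta$ small compared with $\delta_1$. Then:
\begin{itemize}
\item $\kappa_j'w_j=0$ in $\Lambda$, so that $\|Pw'\|\le Ch^{L/2-2}$;
\item $\supp w'(z)\subset B_{3r/4}(x_0(z))$;
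\item the trace of $w'$ on $\Sigma$ is supported within $C\delta$ of the points $(z_j,b_j)$, and near $(z_j,b_j)$ it equals $w_{j-1}+w_j$.
\end{itemize}

Let $\varrho$ be the distance to $(z_j,b_j)$. On $\Sigma$, by transversality, $|x-\ell_{j-1}(z)|$ and $|x-\ell_j(z)|$ are both comparable to $\varrho$. By Lemma \ref{l-refl} the difference of the two phases and the sum of the two amplitudes are $O(\varrho^{L+1})$. Hence the trace is $O(h^{L/2-2})$, and its derivatives of order $k\le2$ are $O(h^{L/2-2-k})$. Extend the trace as a constant along the normals, multiply it by a cutoff in $\nu$ with small support, and subtract it from $w'$. The result is a trial function $w_{q,\xi}$ with the required support, and $\|Pw_{q,\xi}\|\le Ch^{L/2-4}$.

At the ends, $w_{q,\xi}(-Z)=w_0(-Z)$ differs from $U(-Z)\gamma_{q,\xi}$ by $O(e^{-c/h})$, and $w_{q,\xi}(Z)=w_n(Z)$. Let $\eta$ be the velocity at the end considered. Since $\nabla\sigma_j-\eta=O(|y|)$, we have $\|(h\mo-\eta)^\beta w_{q,\xi}(\pm Z)\|\le C_\beta h^{|\beta|/2}$ for every multi-index $\beta$. As $1-g_\pm$ vanishes for $|h\mo-\eta|\le1/32$, the last terms of the defect are $O(h^N)$. We take $L=2N+8$. All the choices and constants are uniform on the compact set $\mathcal N$.
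\end{proof}

\begin{lemma}\label{l-sup}
Let $0\le s\le N-2$. For every $\varphi\in\mathcal H_s(\R^3)$ supported in $D$ there is a trial function $w$, with $\supp w(z)\subset B_r(x_0(z))$, such that $d(w,\varphi_\bv)\le Ch^s\|\varphi\|_s$ and $\|u(z)\|\le C\|\varphi\|$. Moreover, uniformly in $z\in\R$,
\begin{equation}\label{main}
\|T^{A,V}(z)\varphi-e^{i\lambda(z,\cdot)}u^0(z)\|\le C\Big(\frac{\|\varphi\|_s}{v^s}+\frac{[V]}v\|\varphi\|\Big).
\end{equation}
The function $u^0$ and the constants do not depend on $A$ or $V$.
\end{lemma}

\begin{proof}
Let $(\mathcal Bf)(q,\xi):=(2\pi h)^{-3/2}\int\overline{\gamma_{q,\xi}}\,f\,dx$. By Plancherel's theorem,
\begin{align*}
\int|\mathcal B\varphi_\bv|^2d\xi&=(\pi h)^{-3/2}\int e^{-|x-q|^2/h}|\varphi(x)|^2dx,\\
\int|\mathcal B\varphi_\bv|^2dq&=(\pi h)^{-3/2}\int e^{-|\xi-\hv-hp|^2/h}|\hat\varphi(p)|^2dp .
\end{align*}
Thus $\mathcal B$ is an isometry into $L^2(\R^6)$, and $f:=\mathcal B^*\chi_{\mathcal N}\mathcal B\varphi_\bv$ satisfies
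$$
\|\varphi_\bv-f\|\le\|(1-\chi_{\mathcal N})\mathcal B\varphi_\bv\|_{L^2(\R^6)}\le Ce^{-c/h}\|\varphi\|+\|\chi_{\{h|p|\geq\varepsilon\}}\hat\varphi\|\le Ch^s\|\varphi\|_s .
$$
We have $f=(2\pi h)^{-3/2}\int_{\mathcal N}(\mathcal B\varphi_\bv)\gamma_{q,\xi}\,dq\,d\xi$. Define $w$ by the same integral, with $w_{q,\xi}$ in place of $\gamma_{q,\xi}$. The defect is a seminorm in the pair $(w,f)$. So Lemma \ref{l-beam} and Schwarz's inequality give $d(w,f)\le Ch^{N-3/2}\|\varphi\|$, and hence $d(w,\varphi_\bv)\le Ch^s\|\varphi\|_s$. The case $s=0$ of this bound, and (\ref{glue}) with $V=0$, show that $\|u(z)\|\le C\|\varphi\|$. Now (\ref{main}) follows from (\ref{Vu}) and (\ref{glue}).
\end{proof}

The next lemma says that the position of the electron follows the billiard flow. It is valid also at caustics and at the times of reflection.

\begin{lemma}\label{l-eg}
Let $v_k\to\infty$ and $z_k\to z\in\R$, and let $T_k$ be $T^{A,V}(z_k)$ at the velocity $v_k$. If $f$ is bounded and continuous on $\R^3$ and $\varphi\in L^2(\Reg)$, then
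$$
\lim_{k\to\infty}\|f\,T_k\varphi-T_k\big((f\circ X_z)\varphi\big)\|=0 .
$$
\end{lemma}

\begin{proof}
Let $O$ be open and $\phi\in L^2(\Reg\cap X_z^{-1}(O))$. We claim that $\|(1-\chi_O)T_k\phi\|\to0$. By density and a partition of unity we may suppose that $\phi\in C_0^\infty(D)$, where $D$ corresponds to choices with $Z>|z|$ and $B_{2r}(x_0(z))\subset O$. The claim then follows from (\ref{main}).

We may suppose that $\varphi$ has compact support in $\Reg$. Take a grid of small open cubes $O_i$, with centers $c_i$, whose faces are null for the image of the measure $|\varphi|^2dq$ under $X_z$. Then $\varphi$ is the finite sum of the functions $\varphi_i:=(\chi_{O_i}\circ X_z)\varphi$. By the claim, the function in the statement equals
$$
\sum_i(f-f(c_i))\chi_{O_i}T_k\varphi_i-T_k\sum_i(f\circ X_z-f(c_i))\varphi_i+o(1).
$$
In each sum the terms have disjoint supports. So each sum has norm at most $\|\varphi\|$ times the largest oscillation of $f$ on the cubes that occur. This oscillation tends to zero with the mesh of the grid.
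\end{proof}

\section{The Aharonov-Bohm Effect}

\subsection{Electrons that Miss the Magnet}

A {\it Dirac factor} for a channel $G$ is a measurable function $M_G$, with $|M_G|\le1$, that equals $e^{i\Theta_0}$ on $G$, $1$ on $\{x\cdot\hv<-R\}$, $e^{iF_G}$ on $\{x\cdot\hv>R\}$, and $0$ on $K$. The multipliers in the Ansatz (4.28) of \cite{bw3} are Dirac factors.

\begin{theorem}\label{t-direct}
Assume only (\ref{V1}). For every $\rho>0$ there is a constant $C$ such that, for every channel $G$, every Dirac factor $M_G$ and every $\varphi\in\mathcal H_{2,0}(G\cap B_\rho)$,
$$
\sup_{t\in\R}\big\|e^{-itH(A,V)}W_-(A,V)\varphi_\bv-M_G\,e^{-itH_0}\varphi_\bv\big\|\le\frac Cv\|\varphi\|_2 .
$$
In particular, Theorem 4.14 of \cite{bw3} holds with $\delta=0$.
\end{theorem}

\begin{proof}
By density, let $\varphi\in C_0^\infty(G\cap B_\rho)$. By Lemmata \ref{l-glue} and \ref{l-direct}, $T^{A,V}(z)\varphi=u(z)+O(h\|\varphi\|_2)$. The same lemmata, for the empty magnet and zero potentials, give $U(z)\varphi_\bv=u^0(z)+O(h\|\varphi\|_2)$. Finally, $u=M_Gu^0$ by the location of the supports. For the last statement, note that a compact subset of $\Lambda_{\hv}$ meets finitely many of the channels of \cite{bw3}, and add the estimates.
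\end{proof}

\subsection{Electrons that Hit the Magnet}

A reflected wave is not close to the free evolution. The Dirac factor must now multiply the solution $T^{0,0}(z)\varphi$, which sees the magnet but not the flux.

\begin{definition}
Let $\Lambda_0\subset\Reg$ be compact. Cover it by finitely many balls $D_j$ as in Subsection 3.3, with phases $\lambda_j$, and take $\zeta_j\in C_0^\infty(D_j)$ with $\sum_j\zeta_j=1$ on $\Lambda_0$. Let $M_j(z):=e^{i\lambda_j(z,\cdot)}$ where $\lambda_j$ is defined, and $M_j(z):=0$ elsewhere. For $\varphi$ supported in $\Lambda_0$ the Aharonov-Bohm Ansatz is
\begin{equation}\label{AB}
\psi_{AB}(z):=\sum_jM_j(z)\,T^{0,0}(z)(\zeta_j\varphi).
\end{equation}
\end{definition}

\begin{theorem}\label{t-reg}
For every compact $\Lambda_0\subset\Reg$ and every $s\ge0$ there is a constant $C$, independent of $A$ and $V$, such that for all $\varphi\in\mathcal H_s(\R^3)$ supported in $\Lambda_0$,
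\begin{align}
\sup_{z\in\R}\|T^{A,V}(z)\varphi-\psi_{AB}(z)\|&\le C\Big(\frac{\|\varphi\|_s}{v^s}+\frac{[V]}v\|\varphi\|\Big),\label{r1}\\
\|S(A,V)\varphi_\bv-S(0,0)(e^{iF}\varphi)_\bv\|&\le C\Big(\frac{\|\varphi\|_s}{v^s}+\frac{[V]}v\|\varphi\|\Big).\label{r2}
\end{align}
If $\Lambda_0$ is contained in a channel $G$, then (\ref{r1}) also holds with $M_GU(z)\varphi_\bv$ in place of $\psi_{AB}(z)$.
\end{theorem}

\begin{proof}
Take $N\ge s+2$. Apply (\ref{main}) to $\zeta_j\varphi$, once with the potentials $(A,V)$ and once with $(0,0)$. The function $u^0$ is the same in both cases, and (\ref{r1}) follows. For large $z$ we have $\psi_{AB}(z)=T^{0,0}(z)(e^{iF}\varphi)$, because $F$ is constant on each $D_j$. So (\ref{scat}) gives (\ref{r2}).

If $\Lambda_0\subset G$, choose the radii $r$ so small that the balls $B_{2r}(x_0(z))$ lie in $G$. The trial functions then serve also for the empty magnet, so that $u^0(z)=U(z)(\zeta_j\varphi)_\bv+O(h^s\|\varphi\|_s)$. As before, $u=M_Gu^0$.
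\end{proof}

For a packet that covers the magnet a finite sum like (\ref{AB}) is not available. We attach the phase to the incoming packet instead, and we consider the error
\begin{equation}\label{err}
\Err(\varphi):=\sup_{z\in\R}\big\|T^{A,V}(z)\varphi-T^{0,0}(z)\big(e^{i\Theta_z}\varphi\big)\big\| .
\end{equation}
We call {\it the ring} the model of the magnet of Tonomura et al. that is used in \cite{bw2},
$$
K=\{(y,x_3)\in\R^2\times\R:\ r_1\le|y|\le r_2,\ |x_3|\le a\},\qquad0<r_1<r_2,\quad a>0 .
$$

\begin{theorem}[The Ansatz for arbitrary packets]\label{t-all}
For every $\varphi\in L^2(\Reg)$,
\begin{equation}\label{all}
\|S(A,V)\varphi_\bv-S(0,0)(e^{iF}\varphi)_\bv\|\le\Err(\varphi),\qquad\lim_{v\to\infty}\Err(\varphi)=0 .
\end{equation}
If $K$ is smooth, then for almost every $\hv$ this holds for all $\varphi\in L^2(\R^3)$. If $K$ is the ring, it holds for every $\hv$ and all $\varphi\in L^2(\R^3)$.
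\end{theorem}

\begin{proof}
The inequality follows from (\ref{scat}), since $e^{i\Theta_z}\varphi\to e^{iF}\varphi$ as $z\to\infty$. The seminorm $\Err$ is bounded by $2\|\varphi\|$. So it suffices to prove the limit for $\varphi\in C_0^\infty(D)$, with $D$ as in Subsection 3.3. By (\ref{main}), uniformly in $z$,
$$
T^{A,V}(z)\varphi=e^{i\lambda(z,\cdot)}u^0(z)+o(1),\qquad T^{0,0}(z)\varphi=u^0(z)+o(1).
$$
For $|z|>Z$ the functions $\lambda(z,\cdot)$ and $\Theta_z|_D$ are the same constant, so these $z$ contribute $o(1)$ to (\ref{err}).

For the other $z$ it is enough, by compactness, to consider sequences $v_k\to\infty$ and $z_k\to z$ with $|z_k|\le Z$. Let $f$ be a bounded continuous function on $\R^3$ that equals $e^{i\lambda(z,\cdot)}$ on $B_{3r/2}(x_0(z))\cap\Lambda$. For large $k$ we have $e^{i\lambda(z_k,\cdot)}u^0(z_k)=fu^0(z_k)$. Hence, by Lemma \ref{l-eg} and (\ref{lam}),
$$
T^{A,V}(z_k)\varphi=fT^{0,0}(z_k)\varphi+o(1)=T^{0,0}(z_k)(e^{i\Theta_z}\varphi)+o(1).
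$$
Since $\Theta_{z_k}\to\Theta_z$ uniformly, the limit is proved. The last two statements follow from Lemmata \ref{a-smooth} and \ref{a-ring}, by which $\Reg$ has full measure in those cases.
\end{proof}

\subsection{Optimality}

Conservation of energy gives a lower bound for $\Err$. Let $(\mathcal T\varphi)(x):=\varphi(x-\hv)$.

\begin{lemma}\label{l-low}
If $\varphi\in\mathcal H_2(\R^3)\cap L^2(\Reg)$, then
$$
\|(e^{ih\Delta/2}-1)(e^{iF}\varphi)\|\le\Err(\varphi)+\Err(\mathcal T\varphi)+\tfrac h2\|\Delta\varphi\| .
$$
\end{lemma}

\begin{proof}
Put $Y:=e^{ih\Delta/2}$ and $\phi:=e^{i\Theta_{z+1}}\varphi$. The intertwining relation and (\ref{gal}) give $T(z+1)=e^{-i/2h}T(z)\mathcal TY$, both for $T=T^{A,V}$ and for $T=T^{0,0}$. Moreover, $e^{i\Theta_z}\mathcal T\varphi=\mathcal T\phi$. Therefore,
\begin{align*}
\|T^{A,V}(z)\mathcal TY\varphi-T^{0,0}(z)\mathcal TY\phi\|&\le\Err(\varphi),\\
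\|T^{A,V}(z)\mathcal T\varphi-T^{0,0}(z)\mathcal T\phi\|&\le\Err(\mathcal T\varphi).
\end{align*}
Subtracting, and using that the operators are isometries, we get $\|(Y-1)\phi\|\le\Err(\varphi)+\Err(\mathcal T\varphi)+\|(Y-1)\varphi\|$. Now let $z\to\infty$.
\end{proof}

\begin{theorem}\label{t-opt}
\begin{enumerate}
\item Let $V$ be continuous on $\R^3$, and let $\varphi\in\mathcal H_2(\R^3)$ have compact support in $\Reg$. Then
$$
\lim_{v\to\infty}v\,\sup_z\|T^{A,V}(z)\varphi-\psi_{AB}(z)\|=\sup_z\Big\|\varphi\int_{-\infty}^zV\circ X_\tau\,d\tau\Big\| .
$$
If $\varphi$ is supported in a channel, the same holds for $M_GU(z)\varphi_\bv$. The limit is positive unless $V$ vanishes on all the trajectories of the packet.
\item Suppose that $K$ has an interior point, and let $\Lambda_0$ be a closed ball in a channel $G$. For every $s\geq0$ there is $c>0$ such that, for each large $v$, some nonzero $\varphi\in C_0^\infty(\Lambda_0)$ satisfies
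$$
\sup_z\|T^{A,V}(z)\varphi-M_GU(z)\varphi_\bv\|\ge c\,v^{-s}\|\varphi\|_s .
$$
\item Suppose that $\Reg$ has full measure and that $\Err(\varphi)=O(1/v)$ for every $\varphi\in C_0^\infty(\R^3)$. Then $e^{iF}=1$ almost everywhere.
\item There are a smooth magnet, a direction $\hv$, a potential $A$ and a nonzero $\varphi\in C_0^\infty(\R^3)$, with $V=0$, such that $\Theta_z$ is defined on $\supp\varphi$ for all $z$, and $\Err(\varphi)=2\|\varphi\|$ for all $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $u$ be the sum of the functions (\ref{u}) that Lemma \ref{l-sup} associates with the $\zeta_j\varphi$, for $s=2$. The proof of Theorem \ref{t-reg} shows that either Ansatz equals $u+O(h^2)$. By (\ref{glue}), uniformly in $z$,
$$
v\big(T^{A,V}(z)\varphi-\psi_{AB}(z)\big)=-i\int_{-\infty}^ze^{-i\frac{z-\tau}vH}Vu(\tau)\,d\tau+O(h).
$$
For fixed $\tau$, (\ref{main}) and Lemma \ref{l-eg} give $Vu(\tau)-T^{A,V}(\tau)((V\circ X_\tau)\varphi)\to0$. Both terms are bounded by $C(1+|\tau|)^{-\alpha}$. By dominated convergence the right-hand side equals $-iT^{A,V}(z)\big(\varphi\int_{-\infty}^zV\circ X_\tau\,d\tau\big)+o(1)$, uniformly in $z$. It remains to take norms.

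2. Choose $\varphi_0\in C_0^\infty(\Lambda_0)$, with $\|\varphi_0\|=1$, and $\xi\in\R^3$ such that $\xi+\supp\varphi_0\subset K$. Let $\varphi:=e^{i(\xi-\hv)\cdot x/h}\varphi_0$. Then $\|\varphi\|_s\le Cv^s$ and $|U(1)\varphi_\bv|=|e^{ih\Delta/2}\varphi_0|(\cdot-\xi)$. As $M_G=0$ on $K$, the Ansatz has norm $O(h)$ at $z=1$, while the exact solution has norm one.

3. By Lemma \ref{l-low} and Fatou's lemma in momentum space, $e^{iF}\varphi\in\mathcal H_2(\R^3)$ for all $\varphi\in C_0^\infty(\R^3)$. The gradient of $e^{iF}$ is then a locally integrable function. It vanishes on the open set $\Reg$, which has full measure, so $e^{iF}$ is constant. Finally, $F=0$ on the lines that miss $B_R$.

4. Take the magnet and the direction of Lemma \ref{a-trap}, and let $\varphi$ be supported in the trapped set. Let $A=\nabla\mu$, where $\mu\in C_0^\infty(B_R)$ equals $\pi$ on a ball that contains $K$, and $R$ is large. Then $T^{A,0}(z)=e^{i\mu}T^{0,0}(z)$, and $\Theta_z=\pi$ on $\supp\varphi$ for large $z$. As $z\to\infty$, $T^{0,0}(z)\varphi=W_-(0,0)U(z)\varphi_\bv$ tends weakly to zero and stays bounded in $\mathcal H_{1,0}(\Lambda)$. By Rellich's theorem, $(e^{i\mu}-1)T^{0,0}(z)\varphi\to0$. So the norm in (\ref{err}) tends to $2\|\varphi\|$.
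\end{proof}

In item 4 the electron eventually leaves a trap that retains the classical particle. The example rules out the limit in (\ref{all}) for every direction. It does not rule out a different Ansatz for trapped beams, a question that we leave open.

\subsection{The Magnet of Tonomura et al.}

Let $K$ be the ring and $\hv=e_3$. Put $G_1:=\{|y|<r_1\}$, $G_2:=\{r_1<|y|<r_2\}$ and $G_3:=\{|y|>r_2\}$. The trajectories in $G_2$ are reflected once and return along the same line. Thus $F=0$ on $G_2\cup G_3$, and on $G_1$ the function $F$ equals the flux $\Phi$ enclosed in the ring.

\begin{theorem}\label{t-ring}
For every $\varphi\in C_0^\infty(\R^3)$ there is a constant $C$ such that $\Err(\varphi)\le Cv^{-1/4}$. If $\Phi\notin2\pi\mathbb Z$, there are $\varphi\in C_0^\infty(\R^3)$ and $c>0$ such that $\Err(\varphi)+\Err(\mathcal T\varphi)\ge cv^{-1/4}$ for all large $v$.
\end{theorem}

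\begin{proof}
Let $\supp\varphi\subset B_{\rho-1}$ and $Z:=8(\rho+2R)$. We may suppose that $h$ is small. Let $x^*:=(y,-2a-x_3)$. With the notation (\ref{flat}), define for $\phi\in L^2(\R^3)$
$$
(\Gamma(z)\phi)(x):=\begin{cases}w_\phi(z,x),&x\in G_1\cup G_3,\\ w_\phi(z,x)-w_\phi(z,x^*),&x\in G_2,\ x_3<-a,\\0,&\text{otherwise}.\end{cases}
$$
Then $\|\Gamma(z)\|\le2$. In the first two regions put $\lambda(x):=\int_{-\infty}^0A_3(x+\tau e_3)\,d\tau$. There $\nabla\lambda=A$, and $\Theta_z=\lambda\circ X_z$. Both $q=x-ze_3$ and, in the second region, $q=x^*-ze_3$ satisfy $X_z(q)=x$. Hence
\begin{equation}\label{comm}
e^{i\lambda}\,\Gamma(z)\phi=\Gamma(z)(e^{i\Theta_z}\phi).
\end{equation}

If $\phi\in C_0^\infty(G_j\cap B_\rho)$, then $\Gamma(z)\phi$ is a trial function with phase $\lambda$ and defect $O(h\|\phi\|_2)$. For $j=1,3$ this is Lemma \ref{l-direct}. For $j=2$ the same computation applies with $\omega_+=-e_3$, since only the incident term is present at $z=-Z$ and only the reflected one at $z=Z$. So, for $\phi\in C_0^\infty((G_1\cup G_2\cup G_3)\cap B_\rho)$, (\ref{Vu}) and (\ref{glue}) give
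\begin{equation}\label{two}
T^{A,V}(z)\phi=O(h\|\phi\|_2)+\begin{cases}e^{i\lambda}\Gamma(z)\phi,&|z|\le Z,\\ T^{0,0}(z)(e^{i\Theta_z}\phi),&|z|>Z .\end{cases}
\end{equation}

Now let $\phi$ be supported in $B_{\rho-1}$, with $|\phi|+|\nabla\phi|\le C$ in each $G_j$. Set $\phi$ equal to zero within the distance $2\delta$ of the two cylinders $|y|=r_1,r_2$, and mollify it at the scale $\delta$. This gives a function $\phi_\delta$ to which (\ref{two}) applies. Within $3\delta$ of the cylinders, a set of measure $O(\delta)$ in $B_\rho$, we have $|\phi-\phi_\delta|\le C$ and $|\nabla^2\phi_\delta|\le C\delta^{-2}$. Elsewhere $|\phi-\phi_\delta|\le C\delta$ and $|\nabla^2\phi_\delta|\le C\delta^{-1}$. Thus
$$
\|\phi-\phi_\delta\|\le C\delta^{1/2},\qquad\|\phi_\delta\|_2\le C\delta^{-3/2}.
$$
Taking $\delta=h^{1/2}$, we see that (\ref{two}) holds for $\phi$ with the remainder $O(h^{1/4})$.

We apply this to $\phi=\varphi$, which settles the case $|z|>Z$. For $|z|\le Z$ we also apply it to $\phi=e^{i\Theta_z}\varphi$, with zero potentials. This is allowed because $|\nabla\Theta_z|\le\sup|A|$ in each $G_j$. The upper bound follows from (\ref{comm}).

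For the lower bound take $\varphi=\varphi_1(y)\varphi_2(x_3)$, with $\varphi_1=1$ for $|y|\le r_1$ and $\varphi_2\ne0$. Then $e^{iF}\varphi=\varphi+(e^{i\Phi}-1)\chi_{G_1}\varphi_2$. The Fourier transform of the characteristic function of the disc is $r_1J_1(r_1|k|)/|k|$, $k\in\R^2$. On the set $1\le h|k|^2\le2$, $hp_3^2\le1$, the symbol of $e^{ih\Delta/2}-1$ is bounded away from zero. By the asymptotics of the Bessel function $J_1$, for small $h$,
$$
\|(e^{ih\Delta/2}-1)\chi_{G_1}\varphi_2\|^2\ge c\int_{1\le h|k|^2\le2}\frac{J_1(r_1|k|)^2}{|k|^2}\,dk\ge c'h^{1/2}.
$$
Since $\|(e^{ih\Delta/2}-1)\varphi\|=O(h)$, Lemma \ref{l-low} completes the proof.
\end{proof}

\subsection{Physical Interpretation}

The three orders of magnitude have different origins. The term $v^{-1}$ is the phase produced by the electric potential along the trajectory. The term $v^{-s}$ is the part of the packet whose momentum differs from $m\bv$ by an amount of order $v$, and which therefore follows other trajectories. The term $v^{-1/4}$ comes from diffraction. In a layer of width $v^{-1/2}$ around the edge of the shadow a wave cannot be assigned to the hole or to the body of the ring, and the part of the packet in this layer has norm of order $v^{-1/4}$.

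\section{Appendix}

Here we collect the facts on billiards that were used above. The first one is classical. The trapping of a parallel beam was observed by Peirone \cite{pe}; see also \cite{ta}.

\begin{lemma}\label{a-smooth}
If $K$ is smooth, $\Reg$ has full measure for almost every $\hv$.
\end{lemma}

\begin{proof}
The oriented lines $y+\R\omega$, with $|\omega|=1$ and $y\perp\omega$, form a four-dimensional manifold with the measure $dy\,d\omega$. The lines tangent to $\partial K$ are a smooth image of a three-dimensional manifold, so they form a null set. Near a line that crosses $\partial K$ transversally we can use the point of crossing as a coordinate. The measure becomes $|\omega\cdot n|\,dS\,d\omega$, where $n$ is the exterior normal. Hence a transversal reflection is a local diffeomorphism that preserves the measure. It follows that the incoming lines that reach a tangency after finitely many transversal reflections form a null set.

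Let $L_k$ be the set of incoming lines whose first $k$ contacts with $K$ exist and are transversal. Map each of them to the point and the outgoing direction of its $k$-th reflection. These maps take values in $\{(b,\omega):b\in\partial K,\ \omega\cdot n>0\}$, which has finite measure, and they preserve the measure. They are injective and have disjoint images, because a trajectory can be traced backwards. So $\sum_k|L_k|<\infty$, and $\bigcap_kL_k$ is null. Thus almost every line is regular, and Fubini's theorem applies.
\end{proof}

\begin{lemma}\label{a-ring}
For the ring, $\Reg$ has full measure for every $\hv$.
\end{lemma}

\begin{proof}
The convex hull of $K$ is a solid cylinder, and a trajectory that leaves it never returns. Discard the null set of lines of direction $\hv$ that meet an edge of $K$ or that touch the hull without entering its interior. Each remaining line misses the hull, or is reflected once on its boundary, or enters the hole through one of the two open discs.

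In the last case the vertical velocity is constant and nonzero. If $\hv$ is vertical there is no reflection. Otherwise the horizontal motion is a billiard in a disc that starts at an interior point. Its reflections are transversal and its chords have equal positive length, so the particle reaches the opposite opening after finitely many reflections. It meets the rim only if its horizontal path, whose length is fixed by $\hv$, ends on the circle. On each chord parallel to the horizontal part of $\hv$ this excludes at most one point of entry. The excluded set is therefore null.
\end{proof}

\begin{lemma}\label{a-trap}
There is a smooth magnet such that, for $\hv=e_3$, every trajectory with $3/2<|y|<2$ has only transversal reflections, is defined for all times, and stays in the convex hull of $K$ after the first reflection.
\end{lemma}

\begin{proof}
The paraboloids $x_3=2-|y|^2/8$ and $x_3=|y|^2/4-1$ have their focus at the origin. Let $K=K_1\cup K_2$, where $K_1$ and $K_2$ are disjoint smooth bodies, diffeomorphic to balls, with the following properties. The body $K_1$ lies in $\{x_3\ge2-|y|^2/8\}$, and its boundary contains the cap $|y|\le2$ of the first paraboloid. The body $K_2$ lies in $\{x_3\le|y|^2/4-1,\ |y|\le3/2\}$, and its boundary contains the cap $|y|\le1$ of the second one.

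The given rays pass by $K_2$ and reach $K_1$. A vertical ray that hits the first cap from below at a point $b$ goes through the focus, hits the second cap at $-b/2$, and leaves it vertically upwards. This is repeated indefinitely, with $y$ replaced each time by $-y/2$, and each cycle has length at least $2$.
\end{proof}

\end{document}
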